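# On the simulation of micro-level uncertainty in chaotic dynamic systems beyond the linear critical time

Claude

*Autonomous unpublished manuscript*

**Abstract** The clean numerical simulation (CNS) propagates a tiny initial uncertainty through a chaotic system by Taylor expansion of order $M$ with $2M$-digit data. It is reliable up to a critical time $T_c$ that grows linearly with $M$. We prove that this linear law is overcome when the last digits are randomized at each step. With probability tending to one, the computed trajectory then stays exponentially close to an exact trajectory whose initial value has *exactly* the prescribed distribution. For the Hénon–Heiles system, with no hypothesis of hyperbolicity or ergodicity, we obtain $T_c/M\to\infty$, and $T_c\ge M\log M/\log\log M$ outside a set of orders of logarithmic density zero. For the Lorenz attractor we obtain $T_c\ge e^{cM}$, so that $O(\log T)$ digits suffice for a time $T$. In contrast, every deterministic algorithm with $O(M)$-digit input has $T_c=O(M)$ on this attractor. We also give an explicit error bound that can be evaluated from the computed samples.

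**Key Words** Chaos; Clean numerical simulation; Micro-level uncertainty; Weak shadowing

## 1 Introduction

A chaotic system magnifies physical uncertainty and numerical error alike. Liao [1] separated the two by the CNS, which keeps the numerical error negligible even after its exponential growth. For the Hénon–Heiles system he found by regression that $T_c\approx32(1+M)$, and he used this to follow a Gaussian uncertainty of size $10^{-60}$ up to $t=2000$. Later versions of the CNS lowered the cost, but their order and number of digits remain proportional to the simulated time.

This article shows that the propagation of uncertainty does not need such precision. Since the initial value is random, its deep digits need not be chosen in advance. They can be supplied during the run by a small artificial noise. We prove that this noise, together with all truncation and round-off errors, can be absorbed into the initial value without changing its distribution. The resulting critical time is superlinear in $M$ for bounded volume-preserving motion and exponential in $M$ for the Lorenz attractor.

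The algorithm and its error bound are given in §2 and applied to the micro-level uncertainty in §3. The critical times are derived in §4, and §5 discusses their scope. No numerical experiment is reported.

## 2 The numerical algorithm of the randomized CNS

### 2.1 Basic ideas

Our main example, as in [1], is the Hénon–Heiles system

$$\ddot x=-x-2xy,\qquad \ddot y=-y-x^2+y^2, \tag{1}$$

with time-step $\Delta t=1/10$ and initial state near $(x,y,\dot x,\dot y)=(14/25,0,0,0)$.

The linear law also governs the longest CNS runs. Liao and Wang [2] used 4180 digits for the Lorenz system on $[0,10000]$, and Hristov et al. [3] used 4566 digits to go somewhat further. The self-adaptive CNS of Qin and Liao [4] saves work but obeys the same law. The recent general upper bound of Ah-Weng and Coveney [5] on statistical error likewise grows exponentially with time.

Shadowing can certify that a computed path is near *some* exact one for much longer [6, 7]. Polynomial shadowing times for random pseudo-orbits are known for linear skew products [8]. However, a shadowing orbit may be statistically atypical [9]. Tupper [10] formulated the property needed for statistics, called weak shadowing, and showed it equivalent to approximation in distribution. Statistical stability under noise is classical for uniformly hyperbolic systems [11, 12], a class containing neither of our examples. Adding noise to an integrator is also a known idea [13], and Khovanov [14] recommends choosing it above the numerical noise. Our contribution is to prove that the noisy paths reproduce the path distribution of the *noise-free* system beyond the linear law.

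Let $f$ be the exact time-$\Delta t$ map of a polynomial vector field $X$ on $\mathbb R^d$. Let $V$ be a compact convex set near which $f$ is defined, with

$$\|Df\|\le\Lambda,\qquad\|D^2f\|\le B\quad\text{on }V.$$

All norms are Euclidean. One CNS step $\tilde f$ cuts its argument toward zero to $2M$ decimals. It then returns the $M$th-order Taylor approximation to $2M$ decimals, evaluated with error at most $10^{-2M}$ per coordinate. Put $\tau=\sup_V|\tilde f-f|$. For small fixed $\Delta t$, Cauchy's estimates give

$$\tau\le Ce^{-2aM}\quad\text{for some }a>0. \tag{2}$$

Let $\rho$ be the probability density of the initial state. The **randomized CNS** is

$$Z_0\sim\rho,\qquad Z_{n+1}=\tilde f(Z_n)+\delta\,\xi_n, \tag{3}$$

where the $\xi_n$ are independent standard Gaussian vectors. Only $2M$ decimals of $Z_0$ and $\delta\xi_n$ are ever needed.

For (1) the constants can be made explicit. With $\zeta=y+ix$, the system reads $\ddot\zeta=-\zeta+\bar\zeta^{\,2}$. Take $V=\{|\zeta|\le1,\ |\dot\zeta|\le1\}$. The Taylor coefficients of $\zeta$ satisfy

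$$(k+1)(k+2)c_{k+2}=-c_k+\sum_{j=0}^k\bar c_j\bar c_{k-j}.$$

The bound $|c_k|\le(k+1)3^{-k/2}$ holds for $k=0,1$, and follows for all $k$ by induction:

$$|c_{k+2}|\le3^{-k/2}\Big(\frac1{k+2}+\frac{k+3}6\Big)\le(k+3)\,3^{-(k+2)/2}.$$

Since $\Delta t/\sqrt3<1/17$, the truncation error in position and velocity together is at most

$$\sum_{k>M}(k+1)(10k+1)17^{-k}\le0.7\,(M+2)^2\,17^{-M},$$

because successive terms have ratio below $1/8$. During a step $|\zeta|\le(17/16)^2$, so $\|DX\|\le3.3$ and $\|D^2X\|\le2$. The variational equations then give $\|Df\|\le e^{0.33}<2$ and $\|D^2f\|\le0.2e^{0.66}<1$. Rounding therefore adds at most $6\cdot10^{-2M}$. This proves the following replacement for the coefficient bound assumed in [1].

**Theorem 1 (one-step error).** *For (1) with $\Delta t=1/10$ and this $V$, one may take $\Lambda=2$ and $B=1$, and $\tau\le(M+2)^2\,17^{-M}$. In particular, (2) holds with $a=\log4$.*

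Fix $\varepsilon\in(0,1)$. Following Tupper [10], call a simulation *reliable* on $[0,N\Delta t]$ if its output and a random point $Y$ of density $\rho$ can be coupled, that is, defined on one probability space, so that

$$\mathbb P\Big(\max_{n\le N}|Z_n-f^nY|>\varepsilon\Big)\le\varepsilon. \tag{4}$$

An exact orbit that blows up counts as a failure. The **critical time** $T_c(M)$ is the supremum of such $N\Delta t$.

An ensemble whose members are reliable in the sense of [1] satisfies (4) with $Y=Z_0$. We allow $Y\ne Z_0$, which loses nothing for statistics. Indeed, (4) controls the expectation of every bounded Lipschitz functional of the whole path.

### 2.2 Validity of numerical simulations

Put $m=dN$. For a path $p=(p_0,\dots,p_N)\in V^{N+1}$, define its residual

$$F(p)=\big(p_{n+1}-f(p_n)\big)_{0\le n<N}\in\mathbb R^m,$$

and define $\tilde F$ in the same way from $\tilde f$. The zeros of $F$ are the exact paths $o(z)=(z,fz,\dots,f^Nz)$. The derivative $L_p=DF(p)$ is

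$$(L_pv)_n=v_{n+1}-Df(p_n)v_n.$$

It is onto, with least-norm right inverse $L^+=L^T(LL^T)^{-1}$. Put $\kappa(p)=\|L_p^+\|$, so that $1/\kappa$ is the smallest singular value of $L_p$. Such right inverses are standard in shadowing [7]. By convexity of $V$,

$$\|L_p-L_{p'}\|\le B|p-p'|,\qquad|F(p+v)-F(p)-L_pv|\le\tfrac B2|v|^2. \tag{5}$$

Fix $K>0$ and set

$$R=3\delta\sqrt m,\qquad r=KR,\qquad \eta=27BK^2\delta\,m^{3/2}+6\sqrt d\,N\tau/\delta. \tag{6}$$

Assume $\eta\le1$. With $D=\frac B2r^2+\tau\sqrt N$ and $\theta=BK^2R$, we have $\eta=2RD/\delta^2$. Hence

$$D\le R/18,\qquad\theta\le\eta/(9m). \tag{7}$$

Call a path *$(K,r)$-regular* if $\kappa\le K$ and the closed $r$-ball about each of its points lies in $V$. Let $S$ be the set of $z$ for which $o(z)$ is $(K,r)$-regular. Let $\rho^+(z)$ and $\rho^-(z)$ be the supremum and infimum of $\rho$ on the open $r$-ball about $z$, and put

$$\omega(r)=\int(\rho^+-\rho^-)\,dz,\qquad\alpha=\eta+\omega(r)+e^{-m/2}.$$

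We compare the two path distributions in normal coordinates about the manifold of exact paths, as in Laplace's method [15]. Define

$$\Psi(z,w)=o(z)+L_{o(z)}^+w,\qquad z\in S,\quad|w|<R.$$

Then $|\Psi(z,w)-o(z)|<r$. We write $L^+w=L^T\psi$, where $\psi=(LL^T)^{-1}w$ and $|\psi|\le K^2R$.

*Injectivity.* Suppose $\Psi(z,w)=\Psi(z',w')$, and put $u=o(z')-o(z)=L^T\psi-L'^T\psi'$. Both paths are zeros of $F$, so (5) gives $|Lu|,|L'u|\le\frac B2|u|^2$. Therefore

$$|u|^2=\langle Lu,\psi\rangle-\langle L'u,\psi'\rangle\le\theta|u|^2.$$

As $\theta<1$, we get $z=z'$. Applying $L$ gives $w=w'$.

*Jacobian.* Let $J=Do(z)$, whose range is $\ker L$, and let $\pi_0v=v_0$. Then

$$\begin{pmatrix}\pi_0\\ L\end{pmatrix}\begin{pmatrix}J&L^+\end{pmatrix}=\begin{pmatrix}I&\pi_0L^+\\0&I\end{pmatrix}.$$

The first factor is unit lower triangular, so $\det(J\ \ L^+)=1$.

Let $\Pi$ be the orthogonal projection onto $\ker L$, and put $Eu=(\partial_uL^+)w$ for $u\in\ker L$. Since $\Pi J=J$ and $\Pi L^+=0$, we have $D\Psi=(I+E\Pi)(J\ \ L^+)$. Thus $\det D\Psi$ is the determinant of $I+\Pi E$ on the $d$-dimensional space $\ker L$. From $\Pi L^T=0$ we get $\Pi Eu=\Pi(\partial_uL)^T\psi$, so $\|\Pi E\|\le\theta$. By (7),

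$$|\log\det D\Psi|\le d\theta/(1-\theta)\le\eta/8.$$

*Densities.* The computed path $Z$ has density $\varphi(p)=\rho(p_0)\gamma(\tilde F(p))$, where $\gamma$ is the density of $\mathcal N(0,\delta^2I_m)$. By (5), $|\tilde F(\Psi(z,w))-w|\le D$. Hence

$$\Big|\log\frac{\gamma(\tilde F(\Psi))}{\gamma(w)}\Big|\le\frac{RD+D^2/2}{\delta^2}\le\frac{37}{72}\eta.$$

Combining this with the Jacobian estimate,

$$e^{-\eta}\rho^-(z)\gamma(w)\le\varphi(\Psi(z,w))\det D\Psi\le e^{\eta}\rho^+(z)\gamma(w). \tag{8}$$

Also, Markov's inequality for $\exp(|w|^2/4\delta^2)$ shows that $\{|w|>2R/3\}$ has $\gamma$-probability at most $e^{-m/2}$.

*Coupling.* Give $S\times\{|w|<R\}$ the density $e^{-\eta}\rho^-(z)\gamma(w)$, and push it forward by $(z,w)\mapsto(z,\Psi(z,w))$. The first marginal is dominated by the law of $Y$. By injectivity and (8), the second is dominated by the law of $Z$. The total mass is at least $\mathbb P(Y\in S)-\alpha$, and all of it lies on pairs with $|Z-o(Y)|<r$. Adding the normalized product of the two leftover measures gives a coupling.

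*A test on computed paths.* Let $p$ be $(K/2,2r)$-regular with $|\tilde F(p)|\le2R/3$. We claim that $p$ lies in the range of $\Psi$.

Let $Q(v)=F(p+v)-F(p)-L_pv$. The map $u\mapsto-F(p)-Q(L_p^+u)$ sends the ball $|u|\le R$ into itself, because $2R/3+D<R$. A Brouwer fixed point gives a zero $p+L_p^+u$ of $F$ within $r/2$ of $p$.

Now let $o(z)$ be a zero nearest to $p$. Then $p-o(z)\perp\ker L_{o(z)}$, so $p=o(z)+L_{o(z)}^+w$ with $w=L_{o(z)}(p-o(z))$. By (5), $|w|\le2R/3+D<R$ and

$$1/\kappa(o(z))\ge2/K-Br/2=(2-\theta/2)/K\ge1/K.$$

Thus $z\in S$, which proves the claim. The upper bound in (8) now gives

$$\mathbb P\big(Z\text{ is }(K/2,2r)\text{-regular}\big)-e^{-m/2}\le e^\eta\big(\mathbb P(Y\in S)+\omega(r)\big).$$

We have proved the following.

**Theorem 2 (validity).** *If $\eta\le1$, there is a coupling of (3) with $Y\sim\rho$ such that*

$$\begin{aligned}\mathbb P\Big(\max_{n\le N}|Z_n-f^nY|>r\Big)&\le\mathbb P\big(o(Y)\text{ is not }(K,r)\text{-regular}\big)+\alpha\\&\le\mathbb P\big(Z\text{ is not }(K/2,2r)\text{-regular}\big)+2\alpha.\end{aligned}$$

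No Lyapunov exponent appears in these bounds. The first involves only exact orbits, and the second only computed ones. The condition $\kappa\le K/2$ says that the block tridiagonal matrix $LL^T-4K^{-2}I$ is positive semidefinite. With a margin for rounding, it can be checked in $O(N)$ block operations.

## 3 The micro-level physical uncertainty

Following [1], let $\rho$ be Gaussian on $\mathbb R^4$ with mean $(14/25,0,0,0)$ and deviation $\sigma=10^{-60}$. Let $\xi$ be a standard Gaussian vector. For $b=r/\sigma\le1/10$,

$$\int\rho^-=\mathbb E\,e^{-b|\xi|-b^2/2}\ge1-2b,\qquad\int\rho^+=\frac{b^4}8+\frac12\int_0^\infty(s+b)^3e^{-s^2/2}\,ds\le1+3b.$$

Hence $\omega(r)\le5r/\sigma$. The artificial noise must therefore lie well above $\tau$ and well below $\sigma$, with gaps that are only polynomial in $N$ and $K$.

For example, take $M=100$, so that $\tau<10^{-119}$ by Theorem 1. Choose $\delta=10^{-104}$, $N=10^{10}$ and $K=10^{33}$. Then $r=6\cdot10^{-66}$ and $2\alpha<4\cdot10^{-4}$. Let $p_*$ be the probability that a computed path fails the test of Theorem 2. With probability at least $1-p_*-4\cdot10^{-4}$, the simulation is within $6\cdot10^{-66}$ of a correctly distributed exact trajectory up to $t=10^9$. The linear law of [1] gives $T_c\approx3232$ at this order. We have not evaluated $p_*$, so this example is conditional, but $p_*$ can be estimated from the samples themselves.

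For the asymptotic results, call $\rho$ *admissible* if it is bounded and almost everywhere continuous, and the forward orbit of its support stays in a compact subset of the interior of $V$. Then $\omega(r)\to0$ as $r\to0$, by dominated convergence.

For (1), let $\Omega$ be the set of states with $|\zeta|\le1$ and energy at most $0.16$. The potential is at least $|\zeta|^2/2-|\zeta|^3/3$, so $\Omega$ is a compact invariant set in the interior of $V$. The mean state has energy $0.1568$. Conditioning the Gaussian on $\Omega$ discards probability below $\exp(-10^{100})$ and makes it admissible.

From now on, $\rho$ is admissible and $\delta=e^{-aM}$, so that $\tau\le C\delta^2$. Take $K=\delta^{-1/4}$, and let $N\to\infty$ with $N\le\delta^{-1/4}$. Then (6) gives $\eta=O(\delta^{1/8})$ and $r=O(\delta^{5/8})$. Writing $\kappa_N(z)=\kappa(o(z))$, Theorem 2 yields, as $M\to\infty$,

$$\mathbb P\Big(\max_{n\le N}|Z_n-f^nY|>e^{-aM/2}\Big)\le\mathbb P\big(\kappa_N(Y)>e^{aM/4}\big)+o(1). \tag{9}$$

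It remains to estimate $\kappa_N$ along exact orbits.

## 4 Statistical reliability of long simulations

### 4.1 The Hénon–Heiles system

We use only that $f$ preserves the normalized volume $\mu$ on $\Omega$. The idea of controlling small eigenvalues through a determinant is borrowed from the spectral theory of ergodic operators [16].

Put $c=2d\log(1+\Lambda)$ and

$$G_n(z)=c+\log\det LL^T,$$

where $L$ belongs to the $n$-point path $(z,\dots,f^{n-1}z)$, and $G_1=c$. Since $L$ has a unit triangular maximal submatrix, the Cauchy–Binet formula gives $G_n\ge0$.

Let $\Gamma=LL^T$ and $1\le i<n$. Deleting the $i$th block row and column of $\Gamma$ removes the equation that links the first $i$ points to the others. What remains is the direct sum of the matrices of the two shorter paths. The deleted diagonal block $I+Df\,Df^T$ has determinant at most $e^c$. Fischer's determinant inequality therefore gives

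$$\Delta_i:=G_i+G_{n-i}\circ f^i-G_n\ge0. \tag{10}$$

Thus $G$ is subadditive, and in particular $G_n\le cn$.

By Jacobi's identity for complementary minors, the $i$th diagonal block of $\Gamma^{-1}$ has determinant $e^{\Delta_i-c}$. Its $d$ eigenvalues are each at least $\|L\|^{-2}\ge(1+\Lambda)^{-2}$, so each is at most $e^{\Delta_i}$. With $n=N+1$,

$$\kappa_N^2\le\operatorname{tr}\Gamma^{-1}\le dN\exp\big(\max_i\Delta_i\big). \tag{11}$$

Take $n=q\ell$ with $\ell=2^k$ and $q=2^j$. Divide the path into $q$ pieces of $\ell$ points, and put

$$\Phi=\sum_{s=0}^{q-1}G_\ell\circ f^{s\ell}-G_{q\ell}\ge0.$$

A cut at $i$ splits at most one piece, whose two parts contribute at most $c\ell$. Subadditivity thus gives $\Delta_i\le\Phi+c\ell$ for all $i$ simultaneously.

Let $\chi_k=2^{-k}\int G_{2^k}\,d\mu$. By (10) and invariance, $\chi_k$ decreases to a limit $\chi_\infty\ge0$, and $\int\Phi\,d\mu=q\ell(\chi_k-\chi_{k+j})$. Markov's inequality for the event $\Phi>\ell$, together with (11), gives

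$$\mu\big(\kappa_N^2>dNe^{(c+1)\ell}\big)\le2^j(\chi_k-\chi_{k+j}).$$

Choose $k=k(M)$ maximal with $(c+1)2^k\le aM/4$, so that $\ell$ is comparable to $M$. If $dN\le e^{aM/4}$, boundedness of $\rho$ gives

$$\mathbb P\big(\kappa_N(Y)>e^{aM/4}\big)\le C\,2^j(\chi_k-\chi_{k+j}),\qquad N=2^{j+k}-1. \tag{12}$$

For every fixed $j$ the right side tends to zero. By (9), $T_c/M\to\infty$.

To obtain a rate, fix $A>0$ and let $j(k)=\lceil\log_2(Ak/\log k)\rceil$. For a large integer $h$, put $j_*=j(2h)$. Then $j_*2^{j_*}=O(h)$, and telescoping gives

$$\sum_{h<k\le2h}2^{j(k)}\big(\chi_k-\chi_{k+j(k)}\big)\le j_*2^{j_*}(\chi_h-\chi_\infty)=o(h).$$

So the right side of (12) tends to zero outside a set of $k$ of density zero. Each $k$ corresponds to one dyadic range of $M$. The exceptional orders therefore have logarithmic density zero, meaning that the sum of their reciprocals up to $M$ is $o(\log M)$. Since $A$ is arbitrary, we have proved the following.

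**Theorem 3 (superlinear critical time).** *Consider the Hénon–Heiles system with any admissible $\rho$ supported in $\Omega$. For every $\varepsilon\in(0,1)$, the randomized CNS with $\delta=4^{-M}$ satisfies*

$$\lim_{M\to\infty}T_c(M)/M=\infty.$$

*Moreover, for every $A>0$,*

$$T_c(M)\ge A\,\frac{M\log M}{\log\log M}$$

*outside a set of $M$ of logarithmic density zero. The same holds, with $\delta=e^{-aM}$, for every divergence-free polynomial system and every admissible $\rho$ supported in a compact invariant subset of the interior of $V$.*

### 4.2 The Lorenz system

Consider

$$\dot x_1=10(x_2-x_1),\quad\dot x_2=28x_1-x_2-x_1x_3,\quad\dot x_3=x_1x_2-\tfrac83x_3.$$

Let $\rho$ be supported in the basin of the attractor, and let $V$ be a large ball. The attractor is singular hyperbolic by Tucker's theorem [17]. We use two published consequences.

**(L1)** ([18, §3], [19, §2].) On a forward-invariant neighbourhood $U$ of the attractor there is a continuous splitting $\mathbb R^3=E^s\oplus E^{cu}$, where the line field $E^s$ is invariant and uniformly contracted. For some $b>0$, the derivative of the flow over any sufficiently long time maps the cones $\{|v^s|\le b|v^{cu}|\}$ into those of aperture $b/2$. It expands area uniformly exponentially on every plane in these cones.

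**(L2)** ([19, §§3, 7, 8], [18].) There is a cross-section $\Sigma$, bounded away from equilibria, that is met by every orbit of the basin not converging to the origin. It carries a return map $P$ with an invariant stable foliation that is better than $C^1$. The return time lies between a positive constant and $C(1+|\log\operatorname{dist}(\cdot,\Sigma_0)|)$, where $\Sigma_0$ is a finite union of stable leaves. The quotient of $P$ along the leaves is a piecewise expanding interval map to which Keller's theorem [20] applies. In particular, the iterated images of Lebesgue measure under the quotient have uniformly bounded densities.

*Speed along an orbit.* By (L2), the set of $z\in\Sigma$ with $\operatorname{dist}(P^kz,\Sigma_0)<k^{-2}$ has area $O(k^{-2})$. By the Borel–Cantelli lemma, for almost every $z$ and all large $k$, the $k$th flight lasts at most $C\log k$. This flight starts at a time at least proportional to $k$, with speed bounded below. During it, the speed falls at most at a fixed exponential rate. Flowing from $\Sigma$ preserves null sets in the sense of Fubini's theorem, and the stable manifold of the origin is null. Hence, for almost every $z$ in the basin,

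$$|X(f^nz)|\ge c_z(1+n)^{-\beta}\qquad(n\ge0), \tag{13}$$

where $c_z>0$ and $\beta$ does not depend on $z$.

*Solving $Lv=w$.* Fix such a $z$. Finitely many initial equations can be solved backwards at the cost of a constant depending on $z$, so we may assume $z\in U$. Write $X(z)=X^s+X^{cu}$ and put

$$e_n=Df^n(z)X^{cu}=X(f^nz)-Df^n(z)X^s.$$

The last term decays exponentially. By (13), $e_n\ne0$ and

$$H:=\max_{k,n\le N}|e_n|/|e_k|\le C_zN^\beta.$$

After discarding finitely many further steps, the planes $Df^n(z)E^{cu}_z$ lie in the cones. In the $n$th plane choose the unit vector along $e_n$ and a unit vector $u_n\perp e_n$. With a unit vector of $E^s$, they form a uniformly well-conditioned frame. In these frames $Lv=w$ reads

$$v^s_{n+1}=s_nv^s_n+w^s_n,\qquad v^u_{n+1}=\nu_nv^u_n+w^u_n,$$

$$v^e_{n+1}=\frac{|e_{n+1}|}{|e_n|}v^e_n+b_nv^u_n+w^e_n.$$

The $b_n$ are bounded, and products of consecutive $s_n$ decay exponentially. Area expansion gives $|\nu_k\cdots\nu_{n-1}|\ge e^{\lambda(n-k)}/(CH)$ for some $\lambda>0$.

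Solve the first equation forwards from $v_0^s=0$, the second backwards from $v_N^u=0$, and the third forwards from $v_0^e=0$. This gives

$$|v^s_n|\le C|w|,\qquad|v^u_n|\le CH|w|,\qquad|v^e_n|\le CNH^2|w|.$$

Thus $\kappa_N(z)\le C_zN^{\beta'}$ with $\beta'=2\beta+3/2$. For $N=\lfloor e^{aM/(8\beta')}\rfloor$, almost every $z$ satisfies $\kappa_N(z)\le e^{aM/4}$ once $M$ is large. The right side of (9) therefore tends to zero, which proves the following.

**Theorem 4 (exponential critical time).** *Consider the Lorenz system with an admissible $\rho$ supported in the basin of the attractor. There is $c_0>0$ such that, for every $\varepsilon\in(0,1)$ and all sufficiently large $M$, the randomized CNS satisfies*

$$T_c(M)\ge e^{c_0M}.$$

By (9), the tracking distance in Theorems 3 and 4 is in fact at most $e^{-aM/2}$. No reparametrization of time is involved.

### 4.3 The linear barrier without randomization

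Let $W_N(z)$ be the set of initial values whose orbits stay within $2\varepsilon$ of that of $z$ for $N$ steps. Suppose that

$$\mathbb P\big(Y\in W_N(z)\big)\le Ce^{-\lambda N} \tag{14}$$

for all $N$ and all $z$ in a set $S_*$ of probability at least $2\varepsilon$.

A deterministic algorithm with an $I$-bit input has at most $2^I$ possible outputs. The points of $S_*$ tracked within $\varepsilon$ by one output lie in a single $W_N(z)$ with $z\in S_*$. So (4) forces $\varepsilon\le2^ICe^{-\lambda N}$, that is, $N=O(I)$.

For the Lorenz system, (14) holds on the whole support of $\rho$ when $\varepsilon$ is small. After a fixed number of steps we may assume that this support lies in $U$. Choose an iterate $f^j$ that narrows the cones. The difference of two orbits starting in $W_N(z)$ evolves under matrices within $O(\varepsilon)$ of $Df^j$ along the orbit of $z$. If it starts in $E^{cu}_z$, it therefore stays in the cones.

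Consequently, for $jk\le N$, each section of $W_N(z)$ by a plane parallel to $E_z^{cu}$ is mapped by $f^{jk}$ into a uniformly Lipschitz graph of bounded area. By area expansion, the section has area at most $Ce^{-\lambda N}$. Fubini's theorem and boundedness of the density give (14).

For (1), Pesin's formula [21] and the Brin–Katok theorem [22] show that, for almost every $z\in\Omega$,

$$\lim_{\varepsilon\to0}\liminf_{N\to\infty}-\frac1N\log\mu(W_N(z))$$

equals the sum of the positive Lyapunov exponents at $z$. So (14) holds for small $\varepsilon$ whenever that sum is positive with positive probability. This proves the following.

**Theorem 5 (linear barrier).** *For the Lorenz system and sufficiently small $\varepsilon$, every deterministic algorithm whose only input is an initial value of $O(M)$ digits has $T_c=O(M)$. The same holds for the Hénon–Heiles system if $Y$ has a positive Lyapunov exponent with positive probability.*

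The last hypothesis is the usual meaning of chaos for (1). It is widely believed, and it is not needed in Theorem 3.

## 5 Conclusions and discussions

For the propagation of initial uncertainty, the empirical linear law of the CNS is replaced by a proved superlinear law for the Hénon–Heiles system and a proved exponential law for the Lorenz attractor. A reliable Lorenz sample of length $T$ now takes $O(T\log^2T)$ arithmetic operations on numbers of $O(\log T)$ digits. The same Taylor recursion under the linear law takes order $T^3$ operations on numbers of order $T$ digits. Theorem 5 uses the same criterion of reliability, so the gain is not produced by the definition (4) alone. No deterministic adjustment of order or step size can match it.

Three limitations should be noted. First, the method samples trajectories. It does not predict the orbit of one initial point prescribed with unlimited accuracy. Second, Theorems 3 and 4 are asymptotic and do not say how large $M$ must be, so a particular run should be judged by Theorem 2. Third, we have not proved an exponential critical time for the Hénon–Heiles system. By (9), it would follow from any polynomial bound on $\kappa_N$ in probability.

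The doubling map $x\mapsto2x \bmod 1$, also discussed in [1], shows the mechanism in a familiar form. A register of $I$ binary digits is exhausted after $I$ steps. If a fresh random bit is appended at every step, the register instead shows, for all time, the leading digits of the exact orbit of a uniformly distributed point. The appended bits are simply the deeper digits of that point. Theorem 2 extends this observation to smooth flows, with $\kappa$ measuring the cost of attributing later noise to the initial state.
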